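\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\title{Tilings of the Sphere by Congruent Pentagons:\\ A Short Proof for Edge Combinations $a^2b^2c$ and $a^3bc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Wang and Yan classified the edge-to-edge tilings of the sphere by congruent pentagons with three distinct edge lengths. The combination $a^2b^2c$ gives the pentagonal subdivisions with $12$, $24$, $60$ tiles, and $a^3bc$ gives the double pentagonal subdivisions with $48$, $120$ tiles. We give a short proof of both theorems, including the existence of the tilings. It uses no earlier classification and no numerical calculation.
\end{abstract}

\section{Introduction}

The problem of tiling the sphere by congruent polygons goes back to Sommerville's study of triangles \cite{so}, which Ueno and Agaoka \cite{ua} brought to a conclusion. For pentagons, the first results concerned tilings with $12$ tiles \cite{ay,gsy}, and tilings in which some tile has only degree $3$ vertices \cite{ccy}. The general classification \cite{wy1,wy2,awy,cly2} is divided according to which edges of the pentagon are equal. We are concerned with its first part, due to Wang and Yan \cite{wy1}.

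We adopt their conventions. Tiles are simple pentagons on the unit sphere bounded by great arcs, tilings are edge-to-edge, and each vertex has degree at least $3$. Tiles need not be convex, and mirror images are allowed. The edge combination records the five edge lengths, and $a,b,c$ are always distinct. The relevant pentagons are in Figure \ref{pentagon}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\foreach \sh/\la/\lb/\lc/\ld/\lf in {0/a/a/c/b/b,5/b/a/a/a/c}
{
\begin{scope}[xshift=\sh cm]
\draw (90:1.2) -- (162:1.2) -- (234:1.2) -- (306:1.2) -- (18:1.2) -- cycle;
\foreach \an/\vt/\gr in {90/A/\alpha,162/B/\beta,234/D/\delta,306/E/\epsilon,18/C/\gamma}
{
\node at (\an:1.45) {\small $\vt$};
\node at (\an:0.9) {\small $\gr$};
}
\node at (126:1.18) {\small $\la$};
\node at (198:1.18) {\small $\lb$};
\node at (270:1.18) {\small $\lc$};
\node at (342:1.18) {\small $\ld$};
\node at (54:1.18) {\small $\lf$};
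\end{scope}
}
\end{tikzpicture}
\caption{Notation for $a^2b^2c$ (left) and $a^3bc$ (right).}
\label{pentagon}
\end{figure}

\begin{theorem*}[Wang and Yan]
For the edge combination $a^2b^2c$, the tilings of the sphere by congruent pentagons are exactly the pentagonal subdivisions of
\begin{enumerate}
\item the tetrahedron ($12$ tiles),
\item the octahedron or cube ($24$ tiles),
\item the icosahedron or dodecahedron ($60$ tiles).
\end{enumerate}
\end{theorem*}

Each of the three is a two-parameter family, as shown in Section \ref{pdiv}.

\begin{theorem*}[Wang and Yan]
For the edge combination $a^3bc$, the tilings of the sphere by congruent pentagons are exactly the double pentagonal subdivisions of
\begin{enumerate}
\item the octahedron or cube ($48$ tiles),
\item the icosahedron or dodecahedron ($120$ tiles).
\end{enumerate}
\end{theorem*}

Each of the two is unique up to isometry, as shown in Section \ref{dpdiv}.

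The only earlier proof known to us is the one in \cite{wy1}. It quotes \cite{ay,gsy} for $12$ tiles and \cite{yan} for $14$ tiles. It then takes a tile with four degree $3$ vertices and examines some twenty arrangements of its neighbours, many of them split further by the angles at the fifth vertex. The surviving arrangements are extended tile by tile, in one case with a table of all numerically possible vertices. The pentagons for $a^3bc$ are obtained by solving cubic equations, followed by numerical and symbolic checks.

We start from the same kind of tile, but use it only to find a few angle sums. We never list the possibilities for its fifth vertex. Most of the case analysis is replaced by a statement about the whole tiling (Lemma \ref{separate}): if the three angles between unequal edges add up to $2\pi$, then two different ones can meet only at a degree $3$ vertex formed by all three. Once the vertices are known, they dictate which sides are glued together, and this identifies the tiling at once. The pentagons for $a^3bc$ come from reflecting a triangle three times and applying the intermediate value theorem.

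Several tools are borrowed, and are proved again here in the form we need. The subdivisions, the special tile, the counting arguments and the adjacent angle deduction are from \cite{wy1}. Lemma \ref{separate} builds on the parity and balance lemmas of Cheung, Luk and Yan \cite[Lemmas 2 and 5]{cly1}. Lemma \ref{unequal} comes from \cite[Lemma 21]{gsy}. Describing a tiling by gluing rules is in the spirit of the incidence symbols of Gr\"unbaum and Shephard \cite{gs}. Beyond elementary spherical geometry, we quote only the Killing--Hopf theorem and Cauchy's arm lemma, both in Section \ref{div}.

Section \ref{basic} collects the general facts, and Section \ref{div} constructs the tilings. Sections \ref{2a2bc} and \ref{3abc} show that there are no others.

\section{Basic Facts}
\label{basic}

\subsection{Vertex}

Suppose the tiling has $f$ tiles and $v$ vertices, of which $v_3$ have degree $3$. There are $\frac52f$ edges, so Euler's formula gives $v=\frac32f+2$. Adding up all the angles in the tiling, we get
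\begin{equation}\label{sum}
\alpha+\beta+\gamma+\delta+\epsilon=(3+\tfrac4f)\pi.
\end{equation}

\begin{lemma}\label{count}
We have $v_3\ge f+8$ and $f\ge12$. Some tile has at least four vertices of degree $3$.
\end{lemma}

Such a tile is called {\em special}. Unlike \cite{wy1}, we need no bound on the degree of its fifth vertex.

\begin{proof}
Counting angles gives $5f\ge3v_3+4(v-v_3)=6f+8-v_3$, which is the first inequality. The second follows from $5f\ge3v_3$. Only $5f-3v_3<2f$ angles lie at vertices of degree $>3$, so some tile has at most one of them.
\end{proof}

\subsection{Edge}

\begin{lemma}\label{arrange}
In a tiling with the edge combination $a^2b^2c$ or $a^3bc$, the edges of the pentagon are arranged as in Figure \ref{pentagon}.
\end{lemma}

\begin{proof}
Any two edges at a degree $3$ vertex are adjacent sides of a tile. Up to reversal and renaming of the lengths, there are three cyclic orders to exclude.
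\begin{itemize}
\item For $c,a,b,a,b$, the three edges must be $a,b,c$, so the vertex has an $ac$-angle.
\item For $c,a,b,b,a$, they must be $a,b,b$ or $b,b,b$, so the vertex has a $b^2$-angle.
\item For $c,a,b,a,a$, at least two must be $a$, so the vertex has an $a^2$-angle.
\end{itemize}
In each case the pentagon has only one such angle. Then $v_3\le f$, contrary to Lemma \ref{count}.
\end{proof}

We label every tile as in Figure \ref{pentagon}. The labelling has a {\em symmetry} that exchanges $B,D,\beta,\delta$ with $C,E,\gamma,\epsilon$. It exchanges $a,b$ in the first pentagon, and $b,c$ in the second.

\subsection{Angle}

A vertex is written as the product of its angles, and $\alpha\gamma\cdots$ stands for a vertex containing at least $\alpha$ and $\gamma$. The angles not displayed form the {\em remainder}. In this notation the five angles are distinguished by their labels, even if some have equal values.

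Each pentagon has one $ab$-angle, one $ac$-angle and one $bc$-angle. We call these three {\em mixed}, and the other two {\em pure}. A vertex is {\em pure} if all its angles are pure, or equivalently, if all its edges are equal.

On a circuit around a vertex, we switch between $a$-edges and other edges an even number of times, and the same holds for $b$-edges. Hence the multiplicities of the three mixed angles have the same parity. A vertex that is not pure is called {\em odd} or {\em even} according to this parity. An even vertex therefore always contains a mixed angle. Note also that a non-pure vertex with no $ab$-angle and no $ac$-angle has no $a$-edge.

\begin{lemma}\label{separate}
Suppose the mixed angles $x,y,z$ satisfy $x+y+z=2\pi$. Then every odd vertex is $xyz$. If there is an even vertex, then
\begin{enumerate}
\item each of $x,y,z$ appears at some even vertex,
\item any two of $x,y,z$ have sum $>\pi$,
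\item no even vertex contains two different mixed angles.
\end{enumerate}
\end{lemma}

\begin{proof}
An odd vertex contains $x,y,z$ and has no room for more. Each of the three appears $f$ times in the tiling, and they appear equally often at odd vertices. So they appear equally often at even vertices, which gives the first statement. A vertex $x^2\cdots$ has degree $\ge3$, so $x<\pi$ and $y+z>\pi$. This gives the second statement and excludes $y^2z^2\cdots$, which gives the third.
\end{proof}

\subsection{Adjacent Angle Deduction}

The angles of a tile at the two ends of an edge are adjacent in the pentagon, along a side of that length. Thus the angle at one end restricts the angle at the other. For example, for $a^3bc$, a tile with $\beta$ at one end of an $a$-edge has $\delta$ at the other end, and a tile with $\epsilon$ at one end has $\delta$ or $\gamma$ at the other. We use this deduction throughout, and every instance can be read from Figure \ref{pentagon}.

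\section{Subdivision Tiling}
\label{div}

For $n=3,4,5$, let $\Pi_n$ be the tetrahedron, octahedron, icosahedron, regarded as an oriented sphere with $n$ triangles at each vertex. Both constructions below give the same result for a solid and its dual, so these three suffice.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (-1.8,0) -- (1.8,0) -- (0,3.118) -- cycle;
\draw (0,1.039) -- (-0.6,0) (0,1.039) -- (1.2,1.039) (0,1.039) -- (-0.6,2.078);
\foreach \px/\py in {-0.6/0,0.6/0,1.2/1.039,0.6/2.078,-0.6/2.078,-1.2/1.039,0/1.039}
\fill (\px,\py) circle (0.05);
\node at (1.45,1.1) {\small $A$};
\node at (1.9,-0.25) {\small $B$};
\node at (0.6,-0.25) {\small $D$};
\node at (-0.6,-0.25) {\small $E$};
\node at (-0.3,1.04) {\small $C$};

\begin{scope}[xshift=4cm]
\draw (0,0) rectangle (4,3);
\draw (2,0) -- (2,3);
\foreach \px/\py in {2/0,4/1.5,2/3,0/1.5}
\fill (\px,\py) circle (0.05);
\node at (0.32,0.25) {\small $D_1$};
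\node at (1.68,0.25) {\small $E_1$};
\node at (1.68,2.72) {\small $C_1$};
\node at (0.32,2.72) {\small $A_1$};
\node at (0.35,1.5) {\small $B_1$};
\node at (2.32,0.25) {\small $B_2$};
\node at (3.68,0.25) {\small $A_2$};
\node at (3.65,1.5) {\small $C_2$};
\node at (3.68,2.72) {\small $E_2$};
\node at (2.32,2.72) {\small $D_2$};
\node at (0,-0.27) {\scriptsize face centre};
\node at (4,3.27) {\scriptsize vertex of $\Pi_n$};
\end{scope}
\end{tikzpicture}
\caption{Labels in the two subdivisions.}
\label{subdivision}
\end{figure}

\subsection{Pentagonal Subdivision}
\label{pdiv}

Mark two points on each edge of $\Pi_n$. Go counterclockwise around each face, and join its centre to the first marked point on each side. This is the {\em pentagonal subdivision}, with $12,24,60$ tiles for $n=3,4,5$. Label the tiles as on the left of Figure \ref{subdivision}. Then the vertices are $\alpha\delta\epsilon,\beta^n,\gamma^3$, and the tiles obey the {\em gluing rules}
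\begin{equation}\label{rule1}
AB\sim DB,\quad AC\sim EC,\quad DE\sim ED.
\end{equation}
Here $XY\sim X'Y'$ means that the side $XY$ of any tile is the side $X'Y'$ of its neighbour, with the ends matched in this order, and vice versa.

\begin{lemma}\label{model1}
Suppose the first pentagon in Figure \ref{pentagon} satisfies
\begin{equation}\label{angle1}
\alpha+\delta+\epsilon=2\pi,\quad \beta=\tfrac2n\pi,\quad \gamma=\tfrac23\pi,
\end{equation}
with $n=3,4$ or $5$. Then its copies tile the sphere as the pentagonal subdivision of $\Pi_n$. Up to isometry, this is the only tiling by this pentagon that obeys \eqref{rule1}.
\end{lemma}

\begin{proof}
Replace each cell of the subdivision by a copy of the pentagon. Glued sides have equal lengths, and the angles at each vertex add up to $2\pi$. The result is a closed simply connected surface of constant curvature $1$. By the Killing--Hopf theorem, any such surface is isometric to the unit sphere.

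Every side occurs in a gluing rule, so a labelled tile determines the positions and labels of its five neighbours. Two tilings obeying the rules therefore coincide as soon as they share one labelled tile.
\end{proof}

To produce such pentagons, take the triangle $BCM$ with angles $\frac1n\pi,\frac13\pi,\frac12\pi$ and an interior point $X$. Reflect the triangles $XBC,XBM,XCM$ outwards in $BC,BM,CM$, and call the images of $X$ respectively $A,D,E$. Any two reflected triangles lie in separate sectors at their common vertex, so together with $BCM$ they form a simple polygon. The angles at $B,C,M$ are doubled, so the one at $M$ becomes straight. The angles at $A,D,E$ are the three angles around $X$. We get a pentagon satisfying \eqref{angle1}, whose lengths $a=XB$, $b=XC$, $c=2XM$ are distinct for generic $X$. This gives two free parameters.

There are no further parameters. For any pentagon satisfying \eqref{angle1}, compose the rotation about $B$ taking $D$ to $A$, the rotation about $C$ taking $A$ to $E$, and the half turn about the midpoint of $DE$. The result is a rotation about $D$ through $\alpha+\delta+\epsilon=2\pi$. So the product of the first two rotations is a half turn, which means $\cos BC=\cot\frac{\pi}{n}\cot\frac{\pi}{3}$. We may therefore fix $B,C$, and then $A$ determines $D,E$. The exact range of $A$, which we do not need, was found by Liang, Wang and Yan \cite{lwy}.

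\subsection{Double Pentagonal Subdivision}
\label{dpdiv}

Join the centre of each face of $\Pi_n$ to the midpoints of its sides, and mark a point on each edge of the resulting quadrilateral tiling. Cut every quadrilateral as on the right of Figure \ref{subdivision}, always with the same orientation. This is the {\em double pentagonal subdivision}, with $48,120$ tiles for $n=4,5$. The tiles have two {\em types}, shown by subscripts. The vertices are $\alpha^4,\beta^2\epsilon,\gamma^2\delta,\delta^3,\epsilon^n$, and the gluing rules are
\begin{equation}\label{rule2}
\begin{gathered}
E_1D_1\sim B_1D_1,\quad E_1C_1\sim B_2D_2,\quad A_1B_1\sim A_2B_2,\\
D_2E_2\sim C_2E_2,\quad A_1C_1\sim A_2C_2.
\end{gathered}
\end{equation}
All vertices have angle sum $2\pi$ exactly when
\begin{equation}\label{angle2}
\alpha=\tfrac12\pi,\quad \beta=(1-\tfrac1n)\pi,\quad \gamma=\delta=\tfrac23\pi,\quad \epsilon=\tfrac2n\pi.
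\end{equation}

\begin{lemma}\label{model2}
For $n=4,5$, there is a unique pentagon with $BD=DE=EC=a$ and the angles \eqref{angle2}. Its other sides $b=AB$ and $c=AC$ satisfy $b<a<c$. Its copies tile the sphere as the double pentagonal subdivision of $\Pi_n$. Up to isometry, this is the only tiling by this pentagon that obeys \eqref{rule2}.
\end{lemma}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (B) at (114:1.6);
\coordinate (D) at (192:1.3);
\coordinate (E) at (270:1.6);
\coordinate (C) at (348:1.3);
\coordinate (F) at (66:1.6);
\coordinate (A) at (0.503,1.876);
\fill[gray!25] (0,0) -- (D) -- (E) -- cycle;
\draw[thick] (A) -- (B) -- (D) -- (E) -- (C) -- cycle;
\draw (0,0) -- (B) (0,0) -- (D) (0,0) -- (E) (0,0) -- (C) (0,0) -- (F) (B) -- (F);
\node[above] at (A) {\small $A$};
\node[left] at (B) {\small $B$};
\node[left] at (D) {\small $D$};
\node[below] at (E) {\small $E$};
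\node[right] at (C) {\small $C$};
\node[right] at (F) {\small $F$};
\node at (27:0.32) {\small $O$};
\node at (231:0.32) {\small $\omega$};
\end{tikzpicture}
\caption{Building the pentagon from the triangle $ODE$.}
\label{fan}
\end{figure}

\begin{proof}
Let $\omega_0=(\frac23-\frac1n)\pi\ge\frac5{12}\pi$. For $\omega_0<\omega<\frac12\pi$, take the triangle $ODE$ with angles $\omega,\frac13\pi,\frac1n\pi$. Its area is $\omega-\omega_0$. By the cosine law for angles, its sides are $<\frac12\pi$ and tend to $0$ as $\omega\to\omega_0$. Three reflections give the four congruent triangles $ODB,ODE,OCE,OCF$ in Figure \ref{fan}. Fill the gap with the isosceles triangle $OBF$. Its legs are $<\frac12\pi$ and its apex angle is $2\pi-4\omega<\frac13\pi$, so its base angle $\eta$ lies strictly between $\frac13\pi$ and $\frac12\pi$.

The pentagon $BDECF$ has four sides equal to $a=DE$, and has the angles required by \eqref{angle2} at $D,E,C$. At $B$ and $F$ it has the angle $\psi=\frac1n\pi+\eta$. For $n=4,5$, we have
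\[
\tfrac12\pi<\psi<(1-\tfrac1n)\pi=\beta.
\]
In particular, this pentagon is convex. On the outside of $BF$, attach the triangle $ABF$ with the acute angles $\beta-\psi$ at $B$ and $\pi-\psi$ at $F$. We get a convex pentagon $ABDEC$ satisfying \eqref{angle2}, except perhaps for $\alpha$.

Its area is its angle excess $\alpha-\omega_0$, and depends continuously on $\omega$. As $\omega\to\omega_0$, the area tends to $0$. Indeed, $BDECF$ shrinks to a point, and $ABF$ lies in the triangle with right angles at $B$ and $F$, whose area is the length $BF$. On the other hand, the area exceeds $4(\omega-\omega_0)$, which exceeds $\frac12\pi-\omega_0$ for $\omega$ near $\frac12\pi$. Hence $\alpha=\frac12\pi$ for some $\omega$. Since larger angles face longer sides in the triangles $ABF$, $OBF$, $ODE$, we then have
\[
b=AB<BF<OB=OE<DE=a=CF<CA=c.
\]

For uniqueness we use Cauchy's arm lemma \cite{az,sab}: if two convex spherical polygons have equal corresponding sides except possibly one, and each angle not adjacent to that side is strictly larger in the second polygon, then that side is strictly longer in the second. A pentagon with the angles \eqref{angle2} is convex. Its polar polygon has consecutive sides $\pi-\beta,\pi-\delta,\pi-\epsilon,\pi-\gamma$, the three angles between them equal $\pi-a$, and the last side is $\pi-\alpha$. By the arm lemma, only one value of $a$ is possible, and this value determines the pentagon.

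The claims about the tiling follow as in Lemma \ref{model1}, with the type regarded as part of the labelling.
\end{proof}

\section{Tiling for Edge Combination $a^2b^2c$}
\label{2a2bc}

Here $\alpha,\delta,\epsilon$ are mixed and $\beta,\gamma$ are pure. There is no $c^2$-angle, so the possible degree $3$ vertices are
\[
\alpha\delta\epsilon,\qquad \beta^3,\ \alpha^2\beta,\ \beta\delta^2,\qquad \gamma^3,\ \alpha^2\gamma,\ \gamma\epsilon^2.
\]
The adjacent angle deduction takes a simple form. A tile along an $a$-edge has $\beta$ at one end and a mixed angle at the other. The same holds for a $b$-edge and $\gamma$. A tile along a $c$-edge has $\delta$ at one end and $\epsilon$ at the other.

\subsection{The Vertex $\alpha\delta\epsilon$}

\begin{lemma}\label{ade}
There is a vertex $\alpha\delta\epsilon$, and one of $\beta,\gamma$ equals $\frac23\pi$.
\end{lemma}

\begin{proof}
Take a special tile. By symmetry, we may assume that its vertices $C,E$ have degree $3$. If $E=\alpha\delta\epsilon$, then the neighbour across $EC$ has $\gamma$ at $C$. So $C=\gamma^3$, and we are done.

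Suppose then $E=\gamma\epsilon^2$. The neighbour across $EC$ has $\gamma$ at $E$ and a mixed angle at $C$. As $C$ has degree $3$, the neighbour across $CA$ also has a mixed angle at $C$, and hence has $\gamma$ at $A$. The neighbour across $ED$ has $\delta$ at $D$, so $D=\beta\delta^2$ if $D$ has degree $3$.

If $B,D$ both have degree $3$, the same reasoning on the other side puts $\beta$ at $A$. By \eqref{sum}, the vertex $A=\alpha\beta\gamma\cdots$ cannot be odd, so it is $\alpha^2\beta\gamma\cdots$. Then $A,D,E$ together contain every angle twice but have total angle $6\pi$, contrary to \eqref{sum}.

So one of $B,D$ has degree $>3$, and $A$ has degree $3$. This gives $A=\alpha^2\gamma$ and $B=\beta^2\cdots$. Therefore $B=\beta^3$ or $D=\beta\delta^2$. From $A,E$ and \eqref{sum}, we get
\[
\alpha=\epsilon=\pi-\tfrac12\gamma,\quad \beta+\delta=(1+\tfrac4f)\pi.
\]
At a non-pure vertex, a maximal run of consecutive $\gamma$ is flanked by two angles from $\alpha,\epsilon$. These two and one $\gamma$ already fill the vertex. Hence every vertex containing $\gamma$ is $\alpha^2\gamma$, $\gamma\epsilon^2$ or $\gamma^k$.

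We claim that $\gamma^k$ occurs. At $\beta^3$, the far ends of the three edges carry three $\alpha$ and three $\delta$ in pairs, so one of them is $\alpha\delta\cdots$. At $\beta\delta^2$, the tile supplying $\beta$ has its $\alpha$ at a vertex $\alpha\beta\cdots$. Either way, some vertex contains $\alpha$ but not $\gamma$. At the far end of the $b$-edge of this $\alpha$, both tiles have $\gamma$, and that vertex is $\gamma^k$. In particular, $\gamma\le\frac23\pi\le\epsilon$.

Take a tile at $\gamma^k$, and let $V$ be the vertex at its angle $\epsilon$. Next to this $\epsilon$ are an angle $x\in\{\alpha,\epsilon\}$ across the $b$-edge and an angle $y\in\{\delta,\epsilon\}$ across the $c$-edge. Then
\[
y\le2\pi-x-\epsilon=\gamma\le\tfrac23\pi\le\epsilon.
\]
If $y$ were the angle $\epsilon$, then $V$ would be $\alpha\epsilon^2$ or $\epsilon^3$, violating parity. So $y$ is $\delta$, and $\delta\le\gamma\le\frac23\pi$. If $\beta\delta^2$ is a vertex, then also $\delta=(1-\frac4f)\pi\ge\frac23\pi$, which forces $\beta=\delta=\frac23\pi$. Thus $\beta=\frac23\pi$ in either case, and every angle is at least $\delta=(\frac13+\frac4f)\pi$. The remainder of $V=x\delta\epsilon\cdots$ has value $\gamma-\delta<\frac13\pi$, so it is empty. By parity, $V=\alpha\delta\epsilon$.
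\end{proof}

\subsection{Even Vertices}

By Lemma \ref{ade}, symmetry, \eqref{sum} and $f\ge12$, we may now assume
\begin{equation}\label{range}
\alpha+\delta+\epsilon=2\pi,\quad \gamma=\tfrac23\pi,\quad \tfrac13\pi<\beta=(\tfrac13+\tfrac4f)\pi\le\tfrac23\pi.
\end{equation}

\begin{lemma}\label{noeven}
There is no even vertex.
\end{lemma}

\begin{proof}
Suppose there is one, so that Lemma \ref{separate} applies. For a mixed angle $x$, the remainder of an even vertex $x^2\cdots$ has value $R_x=2\pi-2x$, and
\[
R_\alpha+R_\delta+R_\epsilon=2\pi.
\]
Such a remainder either contains $x^2$, in which case $R_x\ge\pi$, or consists of pure angles, each $>\frac13\pi$. Hence $R_x>\frac13\pi$, and the vertex has degree $3$ whenever $R_x\le\frac23\pi$.

It follows that $R_\epsilon<\frac43\pi$, or $\epsilon>\frac13\pi$. An even vertex containing $\epsilon$ has no $a$-edge, so it is $\gamma^j\epsilon^{2i}$. The angle sum leaves only $\epsilon^4$ and $\gamma\epsilon^2$.
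\begin{itemize}
\item For $\epsilon^4$, we have $R_\alpha+R_\delta=\pi$. So $R_\alpha,R_\delta<\frac23\pi$.
\item For $\gamma\epsilon^2$, we have $R_\alpha+R_\delta=\frac43\pi$, and so $R_\alpha<\pi$. The tile supplying $\gamma$ has its $\alpha$ at a vertex $\alpha\gamma\cdots$, which is even. By $R_\alpha<\pi<\beta+\gamma$, this vertex is $\alpha^2\gamma$. So $R_\alpha=R_\delta=\frac23\pi$.
\end{itemize}
In both cases, every even vertex is among $\alpha^2\beta,\alpha^2\gamma,\beta\delta^2,\gamma\epsilon^2,\epsilon^4$. In particular, a vertex with two pure angles is pure.

We claim that in any tile, $A,D,E$ are all odd or all even. Each of $D,E$ is odd exactly when the neighbour across $DE$ has $\epsilon$ at $D$ and $\delta$ at $E$. If $D,E$ are odd, then $B=\beta^2\cdots$ and $C=\gamma^2\cdots$ are pure. So both angles next to $\alpha$ at $A$ are mixed, and $A$ is odd. Conversely, if $A$ is odd, then $B=\beta^2\cdots$ is pure. So the neighbour across $BD$ has a mixed angle at $D$. Then $D\ne\beta\delta^2$, and $D$ is odd.

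Every side has an end among $A,D,E$. So the property of having an odd vertex passes from a tile to all its neighbours. Some tile has it by Lemma \ref{ade}, and therefore all tiles do. Then every mixed angle lies at an odd vertex, a contradiction.
\end{proof}

\subsection{Pentagonal Subdivision}

By Lemma \ref{noeven}, the vertices are $\alpha\delta\epsilon,\beta^n,\gamma^3$, and \eqref{range} gives $n=3,4,5$. So \eqref{angle1} holds. Every edge has an end at a vertex $\alpha\delta\epsilon$. There the $a$-edge separates $\alpha$ from $\delta$, the $b$-edge separates $\alpha$ from $\epsilon$, and the $c$-edge separates $\delta$ from $\epsilon$. These are the rules \eqref{rule1}. By Lemma \ref{model1}, the tiling is the pentagonal subdivision of $\Pi_n$. This proves the first theorem.

\section{Tiling for Edge Combination $a^3bc$}
\label{3abc}

Here $\alpha,\beta,\gamma$ are mixed and $\delta,\epsilon$ are pure. There is no $b^2$-angle or $c^2$-angle, so a degree $3$ vertex is either pure or one of
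\[
\alpha\beta\gamma,\qquad \beta^2\delta,\ \beta^2\epsilon,\qquad \gamma^2\delta,\ \gamma^2\epsilon.
\]
Along the $a$-edges of the pentagon, the angles follow each other in the order $\beta,\delta,\epsilon,\gamma$.

\subsection{The Vertex $\alpha\beta\gamma$}

\begin{lemma}\label{abc}
There is no vertex $\alpha\beta\gamma$. Consequently, $f\ge24$ and $\alpha^4$ is a vertex.
\end{lemma}

\begin{proof}
Suppose $\alpha+\beta+\gamma=2\pi$. Then $\delta+\epsilon>\pi$ by \eqref{sum}, and by symmetry we may assume $\delta\ge\epsilon$.

If there is no even vertex, then all $\beta$ and $\gamma$ lie at vertices $\alpha\beta\gamma$, where they share the $a$-edge. So the rule $BD\sim CE$ holds, and it pairs the $\delta$ with the $\epsilon$ at every vertex. A vertex containing $\delta$ is pure, and so must be $\delta^k\epsilon^k$ with $k\ge2$. This contradicts $\delta+\epsilon>\pi$.

So there is an even vertex, and Lemma \ref{separate} applies. An even vertex containing $\alpha$ has no $a$-edge, and is $\alpha^{2k}$ with $k\ge2$. Hence $\alpha\le\frac12\pi$ and $\beta,\gamma>\frac12\pi$. The other even vertices are therefore $\beta^2\cdots$ and $\gamma^2\cdots$, with non-empty remainders made of pure angles. Both kinds occur, and the two remainders add up to
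\[
(2\pi-2\beta)+(2\pi-2\gamma)=2\alpha\le\pi<\delta+\epsilon.
\]
So no remainder contains $\delta$, and these vertices are $\beta^2\epsilon^k$ and $\gamma^2\epsilon^l$. Take a tile supplying $\epsilon$ at $\beta^2\epsilon^k$. Its neighbour across $EC$ has $\beta$ or $\epsilon$ at $E$, and hence $\delta$ or $\gamma$ at $C$. But $C$ is $\alpha\beta\gamma$ or $\gamma^2\epsilon^l$, where the angle across the $a$-edge from $\gamma$ is $\beta$ or $\epsilon$. This contradiction proves the first claim.

Now $\alpha$ appears at no degree $3$ vertex. So $3v_3\le4f$, and Lemma \ref{count} gives $f\ge24$. Give $\alpha$ weight $1$ and the other angles weight $2$. The total weight is $9f<6v$, so some vertex has weight $\le5$. It is $\alpha^5$, or a degree $4$ vertex $\alpha^3\cdots$. By parity, it is $\alpha^4$.
\end{proof}

\subsection{Even Vertices}

Fix a special tile. By Lemma \ref{abc}, its degree $3$ vertices are $B,C,D,E$, and
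\[
B=\beta^2p,\quad C=\gamma^2q,\quad p,q\in\{\delta,\epsilon\}.
\]

\begin{lemma}\label{unequal}
The values of $\delta$ and $\epsilon$ are different.
\end{lemma}

\begin{proof}
If $\delta=\epsilon$, then $B,C$ give $\beta=\gamma$. The reflection in the perpendicular bisector of $DE$ then exchanges $B$ with $C$, and exchanges the directed great circles $BA$ and $CA$. These circles are perpendicular at $A$, so the reflection sends $A$ to itself or to its antipode. Hence $b-c$ is a multiple of $\pi$. Two $b$-edges and two $c$-edges leave the vertex $\alpha^4$, and they cannot cross at its antipode. So $b,c\le\pi$, and we get the contradiction $b=c$.
\end{proof}

\begin{lemma}\label{avc}
Up to symmetry, we have $\frac13\pi<\epsilon<\delta=\frac23\pi$, and the non-pure vertices are $\alpha^4,\beta^2\epsilon,\gamma^2\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{unequal}, every non-pure degree $3$ vertex is $\beta^2p$ or $\gamma^2q$, and all pure degree $3$ vertices have the same angle combination. Write $\bar\delta=\epsilon$ and $\bar\epsilon=\delta$.

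Let $T'$ and $T''$ be the neighbours of the special tile across $DE$ and $BD$. Then $T'$ has a pure angle at $D$ or at $E$. By symmetry, we may assume it has a pure angle $r$ at $D$. Having two pure angles, $D$ is pure. Since $T''$ has $p$ at $B$, it has $\bar p$ at $D$, and $D=\delta\bar pr$. The angle of $T'$ at $E$ is $\beta$, $\gamma$ or $\bar r$.
\begin{itemize}
\item If it is $\beta$, then $r=\delta$ and $E=\beta^2\epsilon$. So $p=\epsilon$ and $D=\delta^3$. The neighbour across $EC$ has $\beta$ at $E$ and $\delta$ at $C$, so $q=\delta$.
\item If it is $\gamma$, then $r=\epsilon$ and $E=\gamma^2\epsilon$. So $q=\epsilon$.
\item If it is $\bar r$, then $E$ is pure and equals $\epsilon\bar q\bar r$. This is the same combination as $\delta\bar pr$ only if $r=\epsilon$ and $p=q$.
\end{itemize}
When $r=\epsilon$, we have $D=\delta\epsilon\bar p=p\bar p^2$. We are left with three cases. The values below follow from the angle sums of $\alpha^4,B,C,D$ and \eqref{sum}.
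\begin{enumerate}
\item $p=q$ and $D=p\bar p^2$. Then $\beta=\gamma=\bar p=(\frac12+\frac4f)\pi$ and $p=(1-\frac8f)\pi$.
\item $p=\delta$, $q=\epsilon$, $D=\delta\epsilon^2$, and $T'$ has $\gamma$ at $E$. Then $p=\frac{16}f\pi$ and $q=(1-\frac8f)\pi$.
\item $p=\epsilon$, $q=\delta$, $D=\delta^3$. Then $p=(\frac13+\frac8f)\pi$ and $q=\frac23\pi$.
\end{enumerate}

In Case 1, all angles other than $\alpha$ exceed $\frac12\pi$, because $f\ge24$. So all vertices other than $\alpha^4$ have degree $3$. If $p=q=\delta$, then the tile supplying $\delta$ at $\gamma^2\delta$ has its $\beta$ at a vertex $\beta\epsilon\cdots=\beta^2\epsilon$, contrary to $p=\delta$. The case $p=q=\epsilon$ is symmetric.

In Cases 2 and 3, by $f\ge24$ and Lemma \ref{unequal}, we have
\[
\tfrac4f\pi<p<q<\pi,\quad \beta,\gamma>\alpha=\tfrac12\pi,\quad \alpha+\beta+\gamma=(2-\tfrac4f)\pi.
\]
The remainder of $\alpha\beta\gamma\cdots$ would be positive and smaller than every angle, so there is no odd vertex. An even vertex other than $\alpha^4$ has only two mixed angles, so it has a pure angle and an $a$-edge. It therefore consists of $\beta^2$ and pure angles of total value $p$, or of $\gamma^2$ and pure angles of total value $q$. By $p<q$, the non-pure vertices are among
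\begin{equation}\label{list}
\alpha^4,\quad \beta^2p,\quad \gamma^2q,\quad \gamma^2p^k\ \ (kp=q).
\end{equation}

In Case 2, both $T'$ and $T''$ have $\epsilon$ at $D$. Let $V$ be the far end of the edge between them. Since $T'$ has $\gamma$ at $E$, it has $\delta$ at $V$. Since $T''$ has $\delta$ at $B$, it has $\gamma$ at $V$. By \eqref{list}, the angle $\beta$ of $T'$ lies at a vertex $W=\beta^2\delta$. The neighbour of $T'$ across $WV$ has $\delta$ at $W$, and hence $\beta$ or $\epsilon$ at $V$. So $V$ is $\beta\gamma\delta\cdots$ or $\gamma\delta\epsilon\cdots$, and neither is in \eqref{list}.

In Case 3, we have $\frac13\pi<p<q=\frac23\pi$. So $q$ is not a multiple of $p$, and \eqref{list} reduces to the vertices in the lemma.
\end{proof}

\subsection{Double Pentagonal Subdivision}

Say that a tile has type 1 if its $\epsilon$ lies at $\beta^2\epsilon$, and type 2 if its $\delta$ lies at $\gamma^2\delta$. By Lemma \ref{avc}, all $f$ copies of $\beta$ lie at vertices $\beta^2\epsilon$, and all $f$ copies of $\gamma$ lie at vertices $\gamma^2\delta$. So there are $\frac12f$ tiles of each type.

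Take a tile of type 1. Its neighbours across $ED$ and $EC$ have $\beta$ at $E$, so they have $\delta$ at $D$ and at $C$ respectively. Since $D=\delta^2\cdots$, neither the tile nor the first neighbour has type 2. Thus no tile has both types, and by the count above every tile has exactly one. So the first neighbour has type 1. Since $C=\gamma^2\delta$, the second neighbour has type 2. The two neighbours share the $b$-edge at $E$. The three edges at any $\beta^2\epsilon$ are therefore glued according to
\[
E_1D_1\sim B_1D_1,\quad E_1C_1\sim B_2D_2,\quad A_1B_1\sim A_2B_2.
\]
The symmetry preserves the list of non-pure vertices and exchanges the types. So the three edges at any $\gamma^2\delta$ are glued according to
\[
D_2E_2\sim C_2E_2,\quad D_2B_2\sim C_1E_1,\quad A_1C_1\sim A_2C_2.
\]
Every side of every tile has an end at $\beta^2\epsilon$ or $\gamma^2\delta$, so the tiling obeys \eqref{rule2}.

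By the rule $D_2E_2\sim C_2E_2$, the vertex $E$ of a type 2 tile is $\epsilon^n$ for some $n$. By $\frac13\pi<\epsilon<\frac23\pi$, we have $n=4$ or $5$, and Lemma \ref{avc} gives the angles \eqref{angle2}. By Lemma \ref{model2}, the tiling is the double pentagonal subdivision of $\Pi_n$. This proves the second theorem.

\end{document}
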